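# TRANSLATING FORMULAS OF ABELIAN $\ell$-GROUPS INTO PERIODIC MONOIDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We translate the formulas of an arbitrary abelian $\ell$-group (lattice ordered group) into formulas about periodic quotients of its positive cone. This removes all hypotheses on the group, divisibility included, from the translation theorems of Shen–Weispfenning and of Tressl. It follows that the free abelian $\ell$-group on two generators is decidable. More generally, a finitely presented abelian $\ell$-group is decidable if and only if its dimension is at most 2.

## Contents

1. Introduction
2. Splitting systems
3. Translating into the quotient monoids
4. Applications

## 1. Introduction

For an abelian $\ell$-group $G$ and $N\geq 1$, let $M_N(G)$ be the largest quotient of the monoid $(G^+,+)$ that satisfies the identity $Nx=2Nx$. For instance, $M_N(\mathbb Z)$ has $2N$ elements, and for divisible $G$ one obtains the lattice of principal $\ell$-ideals. We prove that every formula about $G$ can be translated into a formula about some $M_N(G)$, see 3.3. The translation is recursive, is the same for all $G$, and adds no quantifier alternations. It has the following consequences.

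1. There are explicit quotients $D_N(G)$ of the $M_N(G)$, uniformly interpretable in $G$, such that $G\equiv H$ if and only if $D_N(G)\equiv D_N(H)$ for all $N$. Elementary embeddings and decidability are characterized in the same way. See 3.6.
2. The free abelian $\ell$-group on two generators is decidable, even with quantifiers over all of its $\ell$-ideals. See 4.3.
3. A finitely presented abelian $\ell$-group is decidable if and only if it has dimension at most 2. In dimension 2 no decision procedure is elementary recursive. See 4.4 and 4.6.
4. The theory of all $n$-generated abelian $\ell$-groups is decidable if and only if $n\leq 2$. The free MV-algebra on one generator is decidable, and so is the theory of all one-generated MV-algebras. See 4.5.

Our starting point is [Tressl2016, 3.8], which translates formulas of certain divisible $\ell$-groups of functions into their lattices of cozero sets. Shen and Weispfenning had earlier eliminated group quantifiers for divisible $\ell$-groups with a patching property. A statement and recent applications of their theorem are in [Stokes2026]. These cases are recovered in 3.5.

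Undecidability of the free abelian $\ell$-groups of finite rank at least 3 is due to [GlMaPo2005]. The decidability proof given there for rank 2 is incorrect, see [GlMaPo2016]. In [Tressl2016, 4.3(ii)] the problem is left open, with divisibility named as the obstacle.

Item 1 is in the spirit of the Gurevich–Schmitt reduction for totally ordered groups (cf. [CluHal2011]), which in that special case yields simpler invariants. The matching of splittings in section 2 is a graded form of Vaught's back-and-forth condition, cf. [Dobber1982].

## 2. Splitting systems

All $\ell$-groups are abelian. For $a,b\in G^+$ we write $a\perp b$ if $a\wedge b=0$, and we put $a^\perp=\{b\in G^+\mid a\perp b\}$. Two standard facts will be used, see [Darnel1995].

* The monoid $G^+$ has the Riesz refinement property.
* Every $\ell$-ideal is an intersection of prime $\ell$-ideals, i.e. of $\ell$-ideals with totally ordered quotient.

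A **splitting** of $a\in G^+$ is a decomposition $a=a_1+a_2$ in $G^+$. Let $\approx$ be a congruence of the monoid $G^+$. We write $a\approx' b$ if for every splitting $a=a_1+a_2$ there is a splitting $b=b_1+b_2$ with $a_i\approx b_i$, and vice versa.

The relation $\approx'$ is again a congruence. It is clearly an equivalence relation. If $a\approx'b$, then by refinement every splitting of $a+c$ has the form $(a_1+c_1)+(a_2+c_2)$ for splittings of $a$ and $c$, and it is matched by $(b_1+c_1)+(b_2+c_2)$.

**2.1. Definition.** A **splitting system** of $G$ is a sequence $(\approx_N)_{N\geq1}$ of congruences of the monoid $G^+$ with the following properties.

(S1) If $a\approx_Nb$, then $a-b\in NG$ and $a^\perp=b^\perp$.

(S2) If $a\approx_N b$ and $d\mid N$, then $a\approx_d b$.

(S3) If $a\approx_{4N}b$, then $a\approx_N'b$.

By (S1), the class of $0$ is $\{0\}$ and $\perp$ passes to the quotient. We regard $G^+/{\approx_N}$ as a structure in the language $\{+,0,\perp\}$ and write $[a]$ for the class of $a$. Repeated use of (S3) and (S2) gives:

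(S4) If $a\approx_{4^mN}b$ and $a=a_1+\dots+a_j$ in $G^+$ with $1\leq j\leq m$, then $b=b_1+\dots+b_j$ with $a_i\approx_Nb_i$ for all $i$.

We now construct splitting systems whose quotients satisfy $Nx=2Nx$.

**2.2. Definition.** Suppose $G$ is represented as an $\ell$-subgroup of a product $\prod_{x\in X}\Gamma_x$ of totally ordered groups, and let $\operatorname{coz}f=\{x\mid f(x)\neq0\}$. The representation is **admissible** if the following hold for all $a,u,v\in G^+$ and all $N\geq1$.

(A1) (Patching) If $\operatorname{coz}a\subseteq\operatorname{coz}u\cup\operatorname{coz}v$, then there is a splitting $a=b+c$ with $\operatorname{coz}b\subseteq\operatorname{coz}u$ and $\operatorname{coz}c\subseteq\operatorname{coz}v$.

(A2) (Division with remainder) If $\operatorname{coz}a\subseteq\operatorname{coz}u$, then $a=Nq+r$ with $q,r\in G^+$ and $r\leq Nu$.

It is **tight** if $\operatorname{coz}a\subseteq\operatorname{coz}u$ always implies $a\leq ku$ for some $k\geq1$.

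We denote by $\sim_N$ the congruence of $G^+$ generated by the pairs $(Nu,Nv)$ with $\operatorname{coz}u=\operatorname{coz}v$.

**2.3. Examples.**

(i) *Every $\ell$-group has a tight representation.* Take for $X$ the set of prime $\ell$-ideals. The $\ell$-ideal generated by $u$ is the intersection of the primes containing $u$, and this gives tightness.

(ii) *Tight representations are admissible.* For (A1), apply Riesz decomposition to $a\leq ku+kv$. For (A2), let $a\leq ku$ and use induction on $k$. If $k\leq N$, take $q=0$. Otherwise let $y=(a-(k-1)u)^+\leq u$. At points where $y>0$ we have $a=(k-1)u+y\geq Ny$. Hence
$$0\leq a-Ny\leq a-y\leq(k-1)u,$$
and the induction hypothesis applies to $a-Ny$.

(iii) *For a tight representation, $G^+/{\sim_N}=M_N(G)$.* Certainly $Nu\sim_N2Nu$. Conversely, let $\operatorname{coz}u=\operatorname{coz}v$ and $v\leq ku$. In $M_N(G)$ we have
$$[Nu]=[Nv+N(ku-v)]=[2Nv+N(ku-v)]=[Nu]+[Nv].$$
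By symmetry, $[Nu]=[Nv]$.

(iv) *If $G$ is divisible, then (A2) holds and $G^+/{\sim_N}$ is the lattice of cozero sets, with union as addition.* Both statements follow by writing $a=N\cdot\frac aN$.

(v) *The constructible $\ell$-groups of* [Tressl2016, 2.1] *are admissible.* They are divisible, so only (A1) needs checking. Their Tietze property (C3) provides $h\in G$ that equals $0$ on $\{u=0\}$ and $a$ on $\{v=0\}$. Take $b=h^+\wedge a$.

**2.4. Proposition.** *For every admissible representation of $G$, the sequence $(\sim_N)_N$ is a splitting system.*

*Proof.* Each of (S1), (S2), (S3) says that one congruence is contained in another, so it suffices to check generators. For (S1) and (S2) this is immediate.

For (S3), let $\operatorname{coz}u=\operatorname{coz}v$ and $4Nu=a_1+a_2$. By symmetry it is enough to match this splitting by one of $4Nv$. The element $\varepsilon=u\wedge v$ has the same cozero set as $u$. By (A2) we may write
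$$a_i=Nq_i+r_i,\qquad q_i\geq0,\quad 0\leq r_i\leq N\varepsilon.$$
Let $s=4u-q_1-q_2$. Then $Ns=r_1+r_2$, so $0\leq s\leq2\varepsilon$ and therefore $q_1+q_2\geq2u$.

Put $\varepsilon_i=q_i\wedge\varepsilon$. As $\operatorname{coz}q_i\subseteq\operatorname{coz}u=\operatorname{coz}\varepsilon$, we have $\operatorname{coz}\varepsilon_i=\operatorname{coz}q_i$. The element
$$w=4v-s-\varepsilon_1-\varepsilon_2$$
satisfies $0\leq w\leq4v$. Hence $\operatorname{coz}w\subseteq\operatorname{coz}u\subseteq\operatorname{coz}q_1\cup\operatorname{coz}q_2$, and (A1) gives a splitting $w=w_1+w_2$ with $\operatorname{coz}w_i\subseteq\operatorname{coz}q_i$. Define
$$b_i=N(\varepsilon_i+w_i)+r_i.$$
Then $b_1+b_2=4Nv$. Since $\operatorname{coz}(\varepsilon_i+w_i)=\operatorname{coz}q_i$, we also have $a_i\sim_Nb_i$. □

The relations $\sim_N$ need not be definable in $G$. There is, however, a canonical splitting system that is definable.

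**2.5. Proposition.** *Define $\asymp_N$ on $G^+$ by recursion on $N$, declaring $a\asymp_Nb$ if*
$$a-b\in NG,\qquad a^\perp=b^\perp,\qquad\text{and, in case }4\mid N,\quad a\asymp_{N/4}'b.$$
*Then $(\asymp_N)_N$ is the coarsest splitting system of $G$. The structure $D_N(G)=G^+/{\asymp_N}$ is a quotient of $M_N(G)$. It is interpreted in $G$ by formulas that are computable from $N$ and independent of $G$.*

*Proof.* By induction, $\asymp_N$ is an intersection of congruences, and the recursion provides a first order definition of it. Properties (S1) and (S3) hold by definition.

Property (S2) follows by induction on $d$. If $4\mid d$ and $d\mid N$, then ${\asymp_{N/4}}\subseteq{\asymp_{d/4}}$, and so ${\asymp'_{N/4}}\subseteq{\asymp'_{d/4}}$. In the same way, induction on $N$ gives ${\approx_N}\subseteq{\asymp_N}$ for every splitting system $(\approx_N)_N$. By 2.3(i)–(iii) and 2.4, $D_N(G)$ is therefore a quotient of $M_N(G)$. □

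## 3. Translating into the quotient monoids

**3.1.** We will write a tuple from $G$ as a linear combination of positive elements, with coefficient vectors that depend only on the formula to be translated. Choosing a further element of $G$ then amounts to splitting these positive elements and adding two new ones (3.2). By (S4), such a choice can be imitated when the positive elements are replaced by equivalent ones. The coefficients are rational, and (S1) ensures that the imitation stays inside $G$.

Let $S\subseteq\mathbb Q^n\setminus\{0\}$ be finite. An **$S$-family** is a family $e=(e_\sigma)_{\sigma\in S}$ in $G^+$. It represents the tuple
$$\langle e\rangle=\sum_{\sigma\in S}\sigma\, e_\sigma\in(\mathbb Q\otimes G)^n.$$
Let $T$ be a finite set of linear forms on $\mathbb Q^n$. We call $e$ **$T$-coherent** if $e_\sigma\perp e_\tau$ whenever $t(\sigma)>0>t(\tau)$ for some $t\in T$. In this case the positive and the negative summands of $t(\langle e\rangle)=\sum t(\sigma)e_\sigma$ are disjoint, so
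$$t(\langle e\rangle)^+=\sum_{t(\sigma)>0}t(\sigma)e_\sigma\qquad(t\in T).\tag{$*$}$$

Let $S^*\subseteq\big((S\cup\{0\})\times\mathbb Q\big)\setminus\{0\}$ be finite. An $S^*$-family $e^*$ **refines** $e$ if
$$e_\sigma=\sum_{q\,:\,(\sigma,q)\in S^*}e^*_{(\sigma,q)}\qquad\text{for all }\sigma\in S.$$
Then $\langle e\rangle$ consists of the first $n$ coordinates of $\langle e^*\rangle$. By an **$\ell$-term** we mean a term in $+,-,0,\wedge,\vee$.

**3.2. Lemma.** *Let $T$ be a finite set of rational linear forms in $x_1,\dots,x_n,y$ with $y\in T$. Write the forms that involve $y$ as multiples of $y-t_i(\bar x)$, $1\leq i\leq m$. Let $T'$ consist of the other forms in $T$ and all differences $t_i-t_j$.*

*From $T$ and a finite set $S\subseteq\mathbb Q^n\setminus\{0\}$ one can compute a set $S^*$ as above with the following property. For every $\ell$-group $G$, every $T'$-coherent $S$-family $e$ and every $g\in G$, there is a $T$-coherent $S^*$-family $e^*$ refining $e$ with $\langle e^*\rangle=(\langle e\rangle,g)$. Its entries are given by $\ell$-terms in $e$ and $g$ that are computable from $T$ and $S$.*

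*Proof.* Choose $K\geq1$ such that all $Kt_i(\sigma)$, $\sigma\in S$, are integers. For each $\sigma$ list these integers in increasing order as $s_1(\sigma)\leq\dots\leq s_m(\sigma)$. Let
$$S^*=\{(\sigma,\tfrac jK)\mid\sigma\in S,\ j\in\mathbb Z,\ s_1(\sigma)\leq j\leq s_m(\sigma)\}\cup\{(0,\tfrac1K),(0,-\tfrac1K)\}.$$
Choose a chain of functions $s_1=w_0\leq w_1\leq\dots\leq w_R=s_m$ from $S$ to $\mathbb Z$ that contains every $s_l$, and in which each step raises the value at a single $\sigma$ by 1. Put
$$z=Kg,\qquad c_\rho=\sum_\sigma w_\rho(\sigma)e_\sigma\in G.$$
If the step from $w_{\rho-1}$ to $w_\rho$ raises the value at $\sigma$ from $j-1$ to $j$, then $c_\rho=c_{\rho-1}+e_\sigma$, and we set
$$p_{\sigma,j}=(z-c_{\rho-1})^+\wedge e_\sigma=(z-c_{\rho-1})^+-(z-c_\rho)^+.$$
Further, set $p_{\sigma,s_1(\sigma)}=e_\sigma$ and $p_{\sigma,s_m(\sigma)+1}=0$. As the $c_\rho$ increase, $p_{\sigma,j}$ decreases in $j$. Hence
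$$e^*_{(\sigma,j/K)}=p_{\sigma,j}-p_{\sigma,j+1},\qquad e^*_{(0,1/K)}=(z-c_R)^+,\qquad e^*_{(0,-1/K)}=(c_0-z)^+$$
defines an $S^*$-family that refines $e$. Summation by parts gives
$$\sum_{\sigma,j}j\,e^*_{(\sigma,j/K)}=c_0+\sum_\sigma\sum_{j>s_1(\sigma)}p_{\sigma,j}=c_0+(z-c_0)^+-(z-c_R)^+.$$
Adding $e^*_{(0,1/K)}-e^*_{(0,-1/K)}$ yields $z$. Thus the last coordinate of $\langle e^*\rangle$ is $g$.

It remains to prove coherence. The construction commutes with homomorphisms, so we may assume that $G$ is totally ordered. Let $A=\{\sigma\mid e_\sigma\neq0\}$ and $A^*=\{\tau\mid e^*_\tau\neq0\}$. No form in $T'$ takes both a positive and a negative value on $A$. We must show the same for $T$ and $A^*$. Since $A^*$ projects into $A\cup\{0\}$, this is clear for the forms not involving $y$.

Consider $y-t_i$. The functions $t_1|_A,\dots,t_m|_A$ are pairwise comparable, because their differences come from $T'$. So $Kt_i$ agrees on $A$ with some $s_l$, say $s_l=w_\pi$.

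* Suppose $z\geq c_\pi$. Then $p_{\sigma,j}=e_\sigma$ for all $j\leq w_\pi(\sigma)$. Thus $e^*_{(\sigma,j/K)}=0$ for $j<w_\pi(\sigma)$, and also $e^*_{(0,-1/K)}=0$. Hence $y-t_i\geq0$ on $A^*$.
* Suppose $z\leq c_\pi$. Then $p_{\sigma,j}=0$ for all $j>w_\pi(\sigma)$. Thus $e^*_{(\sigma,j/K)}=0$ for these $j$, and also $e^*_{(0,1/K)}=0$. Hence $y-t_i\leq0$ on $A^*$. □

**3.3. Theorem.** *From a formula $\varphi(x_1,\dots,x_n)$ in the language $\{+,-,0,\leq\}$ one can compute a number $N\geq1$, nonnegative $\ell$-terms $h_1(\bar x),\dots,h_s(\bar x)$, and a formula $\varphi^*(v_1,\dots,v_s)$ in the language $\{+,0,\perp\}$, with the following property. For every abelian $\ell$-group $G$, every splitting system of $G$ and all $\bar f\in G^n$,*
$$G\models\varphi(\bar f)\iff G^+/{\approx_N}\models\varphi^*([h_1(\bar f)],\dots,[h_s(\bar f)]).$$
*In particular, the right hand side may be evaluated in $M_N(G)$ or in $D_N(G)$. If $\varphi$ is a sentence, an $\exists_j$-formula or a $\forall_j$-formula, then so is $\varphi^*$.*

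*Proof.* We may assume that $\varphi$ is $Q_{n+1}x_{n+1}\dots Q_rx_r\,\psi$, where $\psi$ is a Boolean combination of inequalities $t\leq0$ with integral linear forms $t$. For $n\leq k\leq r$ let $\varphi_k$ be $Q_{k+1}x_{k+1}\dots Q_rx_r\,\psi$.

Let $T_r$ consist of $x_1,\dots,x_r$ and the forms occurring in $\psi$. Using the notation of 3.2 with $y=x_k$, define
$$T_{k-1}=T_k',\qquad S_0=\emptyset,\qquad S_k=S_{k-1}^*\qquad(1\leq k\leq r).$$
Let $K$ be a common denominator of the coordinates of all vectors in the $S_k$, and let $m=\max_k|S_k|$. Put $N_k=4^{m(r-k)}K$ and $N=N_n$.

Call an $S_k$-family $e$ **good** if it is $T_k$-coherent and $\langle e\rangle\in G^k$. Starting with the empty family and applying 3.2 $n$ times, we obtain $\ell$-terms $h_\sigma$, $\sigma\in S_n$, such that $(h_\sigma(\bar f))_\sigma$ is always a good family representing $\bar f$. These are the terms in the theorem.

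Write $M=G^+/{\approx_N}$. Congruences are applied to families entry by entry.

*Claim 1. Goodness is invariant under $\approx_K$. There is an existential formula $\gamma_k$ such that an $S_k$-family $e$ is good if and only if $M\models\gamma_k([e])$.*

Coherence is a conjunction of conditions $e_\sigma\perp e_\tau$. The $i$-th coordinate of $\langle e\rangle$ lies in $G$ if and only if $\sum_\sigma n_{\sigma,i}e_\sigma\in KG$, where $n_{\sigma,i}\in\{0,\dots,K-1\}$ is the residue of $K\sigma_i$ modulo $K$. By (S1), both kinds of condition are invariant under $\approx_K$. Since $K\mid N$, (S1) also shows that $a\in G^+$ lies in $KG$ if and only if $M\models\exists w\,([a]=Kw)$. This proves Claim 1.

We define formulas $\varphi^*_k$ in variables indexed by $S_k$, by downward induction. To obtain $\varphi_r^*$, replace each $t\leq0$ in $\psi$ by $\sum_{t(\sigma)>0}v_\sigma=0$. According to whether $Q_k$ is $\exists$ or $\forall$, let $\varphi^*_{k-1}(\bar v)$ be
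$$\exists\bar w\,\big(\gamma_k(\bar w)\ \&\ \bar w\text{ refines }\bar v\ \&\ \varphi_k^*(\bar w)\big)\quad\text{or}\quad\forall\bar w\,\big((\gamma_k(\bar w)\ \&\ \bar w\text{ refines }\bar v)\to\varphi_k^*(\bar w)\big).$$
Here "refines" abbreviates the equations in 3.1.

*Claim 2. Let $n\leq k\leq r$ and let $e,e'$ be good $S_k$-families.*

(a) *If $e\approx_{N_k}e'$, then $G\models\varphi_k(\langle e\rangle)\leftrightarrow\varphi_k(\langle e'\rangle)$.*

(b) *$G\models\varphi_k(\langle e\rangle)$ if and only if $M\models\varphi_k^*([e])$.*

For $k=r$ both statements follow from $(*)$, because only $0$ is equivalent to $0$. Assume them for $k>n$, and let $e,e'$ be good $S_{k-1}$-families. Passing to negations if necessary, we may assume that $Q_k$ is $\exists$.

Suppose $G\models\varphi_k(\langle e\rangle,g)$ for some $g\in G$. By 3.2 there is a good family $e^*$ that refines $e$ and represents $(\langle e\rangle,g)$. By Claim 1 and (b) for $k$, its class witnesses $M\models\varphi^*_{k-1}([e])$. This is one direction of (b).

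Suppose in addition that $e\approx_{N_{k-1}}e'$. As $N_{k-1}=4^mN_k$, (S4) lets us split each $e'_\sigma$ so as to match the decomposition of $e_\sigma$ given by $e^*$. Keeping the two remaining entries of $e^*$, we obtain a family $e'^*\approx_{N_k}e^*$ that refines $e'$. It is good by Claim 1, and $G\models\varphi_k(\langle e'^*\rangle)$ by (a) for $k$. So the last coordinate of $\langle e'^*\rangle$ witnesses $G\models\varphi_{k-1}(\langle e'\rangle)$. By symmetry, (a) holds for $k-1$.

Finally suppose $M\models\varphi^*_{k-1}([e])$, and lift a witness to an $S_k$-family $d^*$. This family is good by Claim 1, and $G\models\varphi_k(\langle d^*\rangle)$ by (b) for $k$. Let $d$ be the $S_{k-1}$-family refined by $d^*$. Then $G\models\varphi_{k-1}(\langle d\rangle)$ and $d\approx_Ne$. In particular $d$ is good. Since $N_{k-1}\mid N$, statement (a) for $k-1$ gives $G\models\varphi_{k-1}(\langle e\rangle)$. This proves Claim 2.

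Now take $\varphi^*=\varphi_n^*$ and apply (b) to the family $(h_\sigma(\bar f))_\sigma$. As the $\gamma_k$ are existential, each quantifier of $\varphi$ turns into a block of quantifiers of the same kind. If $n=0$, then $S_n$ is empty and $\varphi^*$ is a sentence. The statement about $M_N(G)$ and $D_N(G)$ follows from 2.3–2.5. □

**3.4. Corollary.** *Let $G$ be admissibly represented, and let $\mathcal L$ be any expansion of its lattice of cozero sets, possibly with further sorts. Then the translation of 3.3 extends to formulas of the structure $(G,\mathcal L,f\mapsto\{f>0\})$. The translated formulas are evaluated in $(G^+/{\sim_N},\mathcal L,\operatorname{coz})$.*

*Proof.* In the proof of 3.3, add to $T_r$ every form $t$ that occurs in a term $\{t>0\}$. By $(*)$, a good $S_r$-family satisfies
$$\{t(\langle e\rangle)>0\}=\operatorname{coz}\sum_{t(\sigma)>0}e_\sigma.$$
The right hand side is invariant under every $\sim_d$, and we use it to translate the term. Quantifiers over the sorts of $\mathcal L$ are left unchanged. Claim 2 is proved as before, simultaneously for all values of the $\mathcal L$-variables. A quantifier over such a variable preserves both (a) and (b). □

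**3.5. Remarks.**

(i) Let $G$ be divisible and satisfy (A1). By 2.3(iv), 3.4 eliminates the group quantifiers in favour of quantifiers over cozero sets, as in the theorem of Shen and Weispfenning. A nonnegative $\ell$-term $h=\bigvee_i\bigwedge_jt_{ij}$ with linear $t_{ij}$ satisfies $\operatorname{coz}h(\bar f)=\bigcup_i\bigcap_j\{t_{ij}(\bar f)>0\}$. By 2.3(v) we thus recover [Tressl2016, 3.8], apart from the particular height bound given there.

(ii) Without divisibility the lattice does not suffice, as $\mathbb Z$ and $\mathbb Q$ show. No single $N$ suffices either. If the prime $p$ does not divide $N$, then $M_N(\mathbb Z_{(p)})\cong M_N(\mathbb Q)$, although $\mathbb Z_{(p)}\not\equiv\mathbb Q$.

**3.6. Corollary.** *Let $G$ and $H$ be abelian $\ell$-groups.*

(i) *$G\equiv H$ if and only if $D_N(G)\equiv D_N(H)$ for all $N$.*

(ii) *An $\ell$-group embedding $G\to H$ is elementary if and only if it induces elementary embeddings $D_N(G)\to D_N(H)$ for all $N$.*

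(iii) *$G$ is decidable if and only if the $D_N(G)$ are decidable uniformly in $N$.*

*Proof.* The conditions are sufficient by 3.3. They are necessary by the uniform interpretation in 2.5. □

The conditions remain sufficient with $M_N$ in place of $D_N$. They are then not necessary in general: $\mathbb Q$ and the lexicographic product $\mathbb Q\times\mathbb Q$ are elementarily equivalent, but their monoids $M_N$ have two and three elements.

## 4. Applications

**4.1. Known results used in this section.**

(i) A *unimodular fan* $\Sigma$ in $\mathbb R^n$ is a finite complex of cones, each spanned by part of a basis of $\mathbb Z^n$. These basis vectors are its *generators*, and $|\Sigma|$ is the union of its cones. Let $G(\Sigma)$ be the $\ell$-group of continuous functions $|\Sigma|\to\mathbb R$ that agree with an integral linear form on each cone of some finite rational subdivision of $\Sigma$.

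By Baker–Beynon duality, the finitely presented $\ell$-groups are the $G(\Sigma)$, up to isomorphism. If $|\Sigma|=\mathbb R^n$, then $G(\Sigma)$ is free on $n$ generators. See [Beynon1977] and [MaMaMu2007]. The **dimension** of $G(\Sigma)$ is $\dim|\Sigma|$. By unimodularity, any integer values at the generators extend to an element of $G(\Sigma)$ that is linear on each cone.

(ii) (Stern–Brocot) Divide a two-dimensional unimodular cone $(u,v)$ into $(u,u+v)$ and $(u+v,v)$, and iterate. All resulting cones are unimodular. Every primitive integer vector in the relative interior of $(u,v)$ appears exactly once as a new generator. For the use of these subdivisions in $\ell$-groups see [Mundic1988].

(iii) The monadic second order theory of the tree $2^{<\omega}$ with its two successor functions is decidable. The prefix order and finiteness of sets are definable in it. See [Rabin1969].

(iv) (Trakhtenbrot) In the language of one binary relation, no recursive set contains all valid sentences and excludes all sentences that fail in some finite structure. See [BoGrGu1997].

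(v) Satisfiability of first order sentences in finite linear orders with unary predicates is not elementary recursive. See [Stockm1974].

Now let $\Sigma$ have dimension at most 2, with set of generators $V$ and set of two-dimensional cones $E$. Order the two generators of each cone in $E$. By (ii), the set $X$ of primitive integer vectors in $|\Sigma|$ can be identified with
$$V\sqcup(E\times2^{<\omega}).$$
We call the elements of $X\setminus V$ **nodes**. A node $x$ arises by dividing a cone $(l(x),r(x))$, so $x=l(x)+r(x)$. For a root, $l(x)$ and $r(x)$ lie in $V$. The other values are given by
$$l(x0)=l(x),\qquad r(x0)=x,\qquad l(x1)=x,\qquad r(x1)=r(x).$$
Thus $l(x)$ is the longest $y$ such that $y1$ is a prefix of $x$. If there is no such $y$, it is the first generator of the original cone. The description of $r(x)$ is symmetric. In particular $l$ and $r$ are definable from the successor functions in monadic logic.

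Let $X_k$ consist of $V$ and the nodes of depth less than $k$. This is the set of generators of the $k$-th subdivision $\Sigma_k$. A map $\lambda$ from $X$ to a commutative monoid is **$k$-additive** if
$$\lambda(x)=\lambda(l(x))+\lambda(r(x))\qquad\text{for all }x\in X\setminus X_k.$$
Every map on $X_k$ has a unique $k$-additive extension. We call $\lambda$ **almost additive** if it is $k$-additive for some $k$. Equivalently, the displayed equation fails at only finitely many nodes.

**4.2. Proposition.** *Let $G=G(\Sigma)$ have dimension at most 2. Restriction to $X$ is a tight representation of $G$, whose image consists of the almost additive maps $X\to\mathbb Z$. It induces an isomorphism from $M_N(G)$ onto the monoid of almost additive maps $X\to M_N(\mathbb Z)$.*

*Proof.* By 4.1(ii), every finite rational subdivision of $\Sigma$ is refined by some $\Sigma_k$. By 4.1(i), the elements of $G$ that are linear on the cones of $\Sigma_k$ correspond bijectively to the $k$-additive maps $X\to\mathbb Z$. This identifies $G$ with the $\ell$-group of almost additive maps.

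For $x\in X_k$, let $b_{k,x}\in G^+$ be the $k$-additive map with value 1 at $x$ and 0 on the rest of $X_k$. Every $k$-additive $a\in G$ satisfies
$$a=\sum_{x\in X_k}a(x)\,b_{k,x}.\tag{$\dagger$}$$
If $a,u\in G^+$ are $k$-additive and $\operatorname{coz}a\subseteq\operatorname{coz}u$, then $a\leq cu$ on the finite set $X_k$ for some $c\geq1$. By $(\dagger)$ this holds everywhere. So the representation is tight.

Pointwise reduction $G^+\to M_N(\mathbb Z)^X$ factors through $M_N(G)$, because the target satisfies $Nx=2Nx$. Its image consists of almost additive maps. Every almost additive map is attained, as we may lift its values on a suitable $X_k$ and extend $k$-additively.

For injectivity, let $a,a'\in G^+$ have the same reduction, and choose $k$ such that both are $k$-additive. For $x\in X_k$, the homomorphism $\mathbb Z^+\to M_N(G)$, $j\mapsto j[b_{k,x}]$, factors through $M_N(\mathbb Z)$. Hence $a(x)[b_{k,x}]=a'(x)[b_{k,x}]$, and $(\dagger)$ gives $[a]=[a']$. □

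**4.3. Application I.** *Let $G$ be a finitely presented abelian $\ell$-group of dimension at most 2, and let $\operatorname{Id}(G)$ be the set of all its $\ell$-ideals. Then the two-sorted structure $(G,\operatorname{Id}(G),\in)$ is decidable, also with names for the elements of $G$.*

*In particular, the free abelian $\ell$-group on two generators is decidable.*

*Proof.* We use the representation of 4.2, with lattice of cozero sets $L$. By tightness, whether $f$ lies in an $\ell$-ideal $I$ depends only on $\operatorname{coz}f$. Let $\mathcal L$ be the expansion of $L$ by the sort $\operatorname{Id}(G)$ and this membership relation.

By 3.4 it suffices to decide the structures $(M_N(G),\mathcal L,\operatorname{coz})$, uniformly in $N$ and in the parameters. We interpret them in the monadic second order structure of $X$. A subset of $X$ is coded by a finite tuple of subsets of $2^{<\omega}$, so 4.1(iii) then finishes the proof.

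A map $\lambda:X\to M_N(\mathbb Z)$ is a partition of $X$ into $2N$ sets. Almost additivity is expressible, because $l$, $r$ and finiteness are definable. Addition is pointwise. The cozero set is $\{\lambda\neq0\}$, and $\perp$ is disjointness of cozero sets. By 4.2 this interprets $M_N(G)$, $L$ and $\operatorname{coz}$.

If $a\in G^+$ is given by an $\ell$-term in the generators of $G$, we can compute a $k$ for which $a$ is $k$-additive, and its values on $X_k$. These data yield a definition of the parameter $[a]$.

It remains to code the $\ell$-ideals. For a node $x$, let $U_x$ consist of $x$ and its descendants. If $x$ has depth $k$, then $U_x=\operatorname{coz}b_{k+1,x}$. For a set $A$ of nodes and $B\subseteq X$, define
$$I(A,B)=\Big\{f\in G\ \Big|\ \operatorname{coz}f\subseteq B_0\cup\bigcup_{x\in A_0}U_x\ \text{ for some finite }A_0\subseteq A,\ B_0\subseteq B\Big\}.$$
This is an $\ell$-ideal, and membership is a monadic condition on $\operatorname{coz}f$, $A$ and $B$.

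Every $\ell$-ideal $I$ has this form. Let $B=\bigcup_{g\in I}\operatorname{coz}g$, and let $A$ be the set of nodes $x$ with $U_x\subseteq\operatorname{coz}g$ for some $g\in I$. If $f\in I(A,B)$, then $\operatorname{coz}f$ is covered by finitely many cozero sets of elements of $I$, so $f\in I$ by tightness. Conversely, let $f\in I$ and choose $k$ such that $|f|$ is $k$-additive. For each node $x$ of depth $k$, the function $|f|$ is either zero throughout $U_x$ or positive throughout $U_x$. So $\operatorname{coz}f$ is the union of a subset of $X_k$ and finitely many sets $U_x$, which shows $f\in I(A,B)$.

Finally, two pairs code the same $\ell$-ideal if and only if they admit the same members of $L$, and this is a monadic condition too. □

**4.4. Application II.** *A finitely presented abelian $\ell$-group $G$ is decidable if and only if its dimension is at most 2. If the dimension is at least 3, then every class of abelian $\ell$-groups containing $G$ has an undecidable theory.*

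*Proof.* By 4.3, only the second statement remains. In any $\ell$-group, call $h$ a **component** of $a\geq0$ if $h\wedge(a-h)=0$. Call the minimal nonzero components **pieces**. Given $a,b,c,c'\geq0$, define a binary relation on the pieces of $a$ by
$$p\mathrel Rq\iff\text{some piece }w\text{ of }b\text{ satisfies }p\wedge w\wedge c\neq0\text{ and }q\wedge w\wedge c'\neq0.$$
For a sentence $\theta$ about one binary relation, let $\theta^\circ$ say that $\theta$ holds in all nonempty structures obtained in this way. If $\theta$ is valid, then $\theta^\circ$ holds in every $\ell$-group. By 4.1(iv) it therefore suffices to obtain every finite structure $(\{1,\dots,m\},R_0)$ from parameters in $G=G(\Sigma)$.

Take a cone of $\Sigma$ of maximal dimension $d\geq3$. For $i\leq d$, let $y_i\in G$ be linear on the cones of $\Sigma$, with value 1 at the $i$-th generator of this cone and 0 at all other generators of $\Sigma$. Then $\beta=y_1\wedge\dots\wedge y_d$ is positive exactly on the relative interior of the cone. For $1\leq i\leq m$ let
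$$a_i=\beta\wedge(y_1-iy_3)^+\wedge((i+1)y_3-y_1)^+,\qquad b_i=\beta\wedge(y_2-iy_3)^+\wedge((i+1)y_3-y_2)^+.$$
The $a_i$ are pairwise disjoint, so are the $b_j$, and $a_i\wedge b_j\neq0$ for all $i,j$. All these functions have convex cozero sets in $|\Sigma|$.

By continuity, a component of $a=\sum a_i$ is equal to $0$ or to $a_i$ on the whole of $\{a_i>0\}$. Hence the pieces of $a$ are the $a_i$. Likewise the pieces of $b=\sum b_j$ are the $b_j$. With
$$c=\sum_{(i,j)\in R_0}a_i\wedge b_j,\qquad c'=\sum_ia_i\wedge b_i,$$
we get $a_i\mathrel Ra_j$ if and only if $(i,j)\in R_0$. □

**4.5. Application III.**

(i) *The theory of the class of $n$-generated abelian $\ell$-groups is decidable if and only if $n\leq2$.*

(ii) *The free MV-algebra on one generator is decidable, and so is the theory of the class of one-generated MV-algebras.*

*Proof.* (i) The class consists of the quotients $F/I$ of the free $\ell$-group $F$ on $n$ generators. The statement that a given sentence holds in all of them is a sentence about $(F,\operatorname{Id}(F),\in)$. Apply 4.3 if $n\leq2$, and 4.4 if $n\geq3$.

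(ii) Let $G=G(\Sigma)$, where $|\Sigma|$ is the cone spanned by $(0,1)$ and $(1,1)$, and let $u\in G$ be the second coordinate. By McNaughton's theorem, the free MV-algebra on one generator is the interval $[0,u]$ of $G$, with $a\oplus b=(a+b)\wedge u$ and $\neg a=u-a$. By Mundici's equivalence, its quotients are the corresponding intervals of the groups $G/I$. See [CiDOMu2000] for both facts. So 4.3 applies. □

**4.6. Proposition.** *The theory of a finitely presented abelian $\ell$-group $G$ of dimension 2 is not elementary recursive.*

*Proof.* For $a\in G^+$, the set $\{a>0\}\subseteq|\Sigma|$ has finitely many connected components. The pieces of $a$ are the restrictions of $a$ to these, extended by zero. The components of $a$ are the sums of sets of pieces, so they code arbitrary unary predicates on the pieces.

Given $a,e,\beta\in G^+$, call $w$ an *interval* if $0<w\leq\beta$ and $w$ is a piece of itself. Say that two positive elements *meet* if their infimum is nonzero. For pieces $p,q$ of $a$, write $p\preceq q$ if every interval that meets both $e$ and $q$ also meets $p$.

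Every finite linear order occurs in this way. Choose $y_1,y_2$ and $\beta=y_1\wedge y_2$ for a two-dimensional cone as in 4.4, and put
$$a_i=\beta\wedge(y_1-iy_2)^+\wedge((i+1)y_2-y_1)^+,\qquad a=a_1+\dots+a_m,\qquad e=a_1.$$
The cozero sets of intervals are exactly the nonempty open rational subcones of this cone. Hence $a_i\preceq a_j$ if and only if $i\leq j$.

It follows that a sentence holds in some finite linear order with unary predicates if and only if $G$ has parameters for which $\preceq$ is a linear order and the sentence holds in the resulting structure. This is a polynomial time reduction to the theory of $G$, and 4.1(v) gives the assertion. □
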